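\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Message Size of $T$-Private Information Retrieval\\ with Private Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long the messages must be to achieve the capacity of $T$-private information retrieval with private side information (TPIR-PSI), with $N$ databases, $K$ messages and $M$ cached messages. Chen, Wang and Jafar found the capacity using messages of $N^K$ symbols. We achieve it with $d(N/d)^{K-M-1}$ symbols, where $d=\gcd(N,T)$, and this is optimal among linear schemes when $T\ge2$. For $T=1$, variable-length answers are known to bring the message size down to $N-1$ when $M<N$. We show that this range is sharp: if $M\ge N$, every zero-error capacity-achieving scheme, linear or not, has message size exponential in $K-M$. The optimal size is exactly $N^{K-M-1}$ when $N=2\le M$, and for every $N$ when $M\ge 8N\lceil\log_2 2N\rceil$. Between these regimes we give a second scheme and a nearly matching converse. They determine the base of the exponential to within one for $M\ge2N$, and show that it reaches $N$ at $M=(1+o(1))N\ln N$.
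\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{CKGS}, a user obtains one of $K$ messages from $N$ replicated databases without disclosing which one. The capacity is the largest possible number of desired symbols per downloaded symbol. Write $\Psi(A,B)=(1+A+\cdots+A^{B-1})^{-1}$. Sun and Jafar showed that the capacity is $\Psi(1/N,K)$ \cite{SJ}, and $\Psi(T/N,K)$ if any $T$ databases may collude \cite{SJT}. Kadhe et al.\ \cite{Kadhe} introduced a user who already holds $M$ messages and must hide their indices together with the desired index. Chen, Wang and Jafar \cite{CWJ} proved that the capacity of this problem, TPIR-PSI, is $\Psi(T/N,K-M)$. Thus, as far as the rate is concerned, private side information amounts to deleting $M$ messages.

The schemes of \cite{SJ,SJT,CWJ} divide each message into $N^K$ symbols. Without side information, the smallest message size (or sub-packetization) that achieves capacity has been studied closely. For fixed download it is $N^{K-1}$ when $T=1$ \cite{SJL}. For linear schemes with fixed download and general $T$, Zhang and Xu showed that it is $d(N/d)^{K-1}$, with $d=\gcd(N,T)$ \cite{ZX}. Tian, Sun and Chen found that for $T=1$ it drops to $N-1$ if the answer lengths may depend on the queries \cite{TSC}. General collusion patterns are considered in \cite{DPKK}.

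Less is known with private side information. The message size can be reduced when part of the side information is known to the databases \cite{WBU}. The work closest to ours is that of Erhili and Heidarzadeh \cite{EH}, who achieve the capacity for $T=1$ with message size $N-1$, provided that $M\le N-1$. To our knowledge, $N^K$ has remained the best size for $M\ge N$ and for $T\ge2$, and no known lower bound excludes size $N-1$ for $T=1$ and all $M$.

Our first contribution is a capacity-achieving TPIR-PSI scheme whose message size is that of \cite{ZX} for $K-M$ messages. This size is optimal for linear schemes when $T\ge2$, and for fixed download when $T=1$. In these settings private side information amounts to deleting $M$ messages in terms of both rate and message size.

Our second and main contribution is to show that this equivalence breaks down for $T=1$ with variable-length answers. At $M=N$ the optimal message size jumps from $N-1$ to an exponential function of $K-M$. Once $M$ exceeds a constant times $N\log N$, variable-length answers give no saving at all. These converses hold for arbitrary zero-error schemes. A second construction shows that the order $N\log N$ is correct.

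Section \ref{sec:problem} defines the problem and Section \ref{sec:results} states the two theorems. They are proved in Sections \ref{sec:T1} and \ref{sec:T2}. Section \ref{sec:conclusion} lists what remains open.

{\it Notation:} $[z]=\{1,\dots,z\}$, and $W_B=(W_k)_{k\in B}$. We write $B+k$ for $B\cup\{k\}$. For a real random variable, $\|X\|=(\E X^2)^{1/2}$. A \emph{random full-rank matrix} is uniform among the matrices of its size with linearly independent rows.

\section{Problem Statement}\label{sec:problem}
Each of $N$ databases stores independent messages $W_1,\dots,W_K$. Each message consists of $L$ independent uniform symbols from an alphabet of size $q\ge2$, and entropies are in $q$-ary units. The user knows $W_S$, where $|S|=M$, and wants $W_\theta$, where $\theta\notin S$. We put
\[
J=K-M,
\]
and assume $1\le T<N$, $M\ge1$ and $J\ge2$. (If $T=N$ or $J=1$, one symbol per message suffices over a large enough field \cite{Kadhe}.)

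Given $(\theta,S)$, the user draws queries $Q_1,\dots,Q_N$ from finite sets, independently of the messages. Database $n$ returns a string $A_n$ of $\ell_n$ symbols from the same alphabet. The string is a function of $Q_n$ and $W_{[K]}$. Its length $\ell_n\ge0$ is a function of $Q_n$. We require the following.
\begin{itemize}
\item[] [Correctness] $W_\theta$ is a function of $(Q_{[N]},A_{[N]},W_S,\theta,S)$.
\item[] [User privacy] For every $\cT\subset[N]$ with $|\cT|=T$, the distribution of $Q_\cT$ is the same for all $(\theta,S)$.
\end{itemize}
By privacy, the download $D=\E\sum_n\ell_n$ does not depend on $(\theta,S)$. The main theorem of \cite{CWJ} says that the supremum of $L/D$ is $\Psi(T/N,J)$. A scheme is \emph{capacity-achieving} if $L/D=\Psi(T/N,J)$ exactly. It is \emph{linear} if the alphabet is $\F_q$ and, for each query, the answer is $\F_q$-linear in the messages. We call $L$ the \emph{message size}.

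\section{Main Results}\label{sec:results}
The first theorem covers every collusion parameter.

\begin{theorem}\label{thm:1}
Let $d=\gcd(N,T)$ and $L_0=d(N/d)^{K-M-1}$. For every prime power $q\ge\max\{K,L_0\}$ there is a linear capacity-achieving TPIR-PSI scheme with message size $L_0$ and fixed answer lengths. If $T=1$, then $q\ge K$ suffices.

Conversely, $L_0$ divides the message size of every linear capacity-achieving scheme if $T\ge2$, and of every capacity-achieving scheme with fixed total download if $T=1$.
\end{theorem}

We make two comments.
\begin{enumerate}
\item The saving over \cite{CWJ} is a factor $N^{M+1}d^{J-2}$. For a fixed number $J$ of unknown messages, the message size no longer grows with the cache.
\item The new part is the achievability. The converse adapts the known bounds without side information \cite{SJL,ZX}. We include its short proof because the same identities are needed below.
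\end{enumerate}

Now let $T=1$. Let $L^*$ be the smallest message size of a capacity-achieving scheme, over all alphabets, allowing nonlinear and variable-length answers. For $M\ge N$ define the integers
\begin{align}
b_+&=\min\Big\{b\in\mathbb N:\ \Big(\frac bN\Big)^{M+1}\ge\frac1N\Big\}=\big\lceil N^{M/(M+1)}\big\rceil,\\
b_-&=\min\Big\{b\in\mathbb N:\ b\ge\frac N2,\ \Big(\frac bN\Big)^{M+1}\ge\frac1N-\frac1M\Big\}.
\end{align}

\begin{theorem}\label{thm:2}
For $T=1$, the optimal message size satisfies the following.
\begin{itemize}
\item[(a)] If $M\le N-1$, then $L^*=N-1$.
\item[(b)] If $M\ge N$, then $\min\{N^{J-1},(N-1)2^{J-1}\}\le L^*\le N^{J-1}$. In particular, $L^*=N^{J-1}$ if also $N=2$ or $J=2$.
\item[(c)] If $M\ge8N\lceil\log_2 2N\rceil$, then $L^*=N^{J-1}$.
\item[(d)] If $M\ge N$, there is $\kappa=\kappa(N,M)>0$ such that, for all $J\geq 2$,
\[
\kappa\, b_-^{\,J}\le L^*\le(N-1)\,b_+^{\,J-1}.
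\]
\end{itemize}
The upper bounds are attained by linear schemes over every field with $q\ge K$.
\end{theorem}

The theorem has several consequences.
\begin{enumerate}
\item The scheme in (a) is that of \cite{EH}, which achieves capacity over any finite field whenever $N\ge M+1$ and $(N-1)\mid L$. Part (b) shows that the condition $N\ge M+1$ cannot be relaxed. With two databases, $L^*=1$ for $M=1$ and $L^*=2^{K-M-1}$ for every $M\ge2$.
\item If $M\ge2N$, then $b_+-b_-\le1$, since the real solutions of the two defining equations differ by at most $N\ln2/(M+1)<1$.
\item We have $b_+<N$ if $M+1\le(N-1)\ln N$, and $b_-=N$ if $M\ge\max\{2N,N\ln 2N\}$. So $L^*$ begins to grow like $N^K$ at $M=(1+o(1))N\ln N$, as $N\to\infty$. In particular, the threshold in (c) is optimal up to a constant factor.
\item For example, let $N=10$. Then $L^*=9$ for $M\le9$. As $K$ grows, $L^*$ has order $9^K$ for $M=20$, and order $10^K$ for each $M\ge30$. It equals $10^{K-M-1}$ for $M\ge400$.
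\end{enumerate}

\section{Proof of Theorem \ref{thm:1}}\label{sec:T1}
\subsection{Achievability}
The scheme of \cite{CWJ} builds a retrieval scheme for all $K$ messages and then compresses its answers. We instead start from a scheme for $J$ messages and make one answer serve for every choice of the $J$ unknown messages.

\subsubsection{Example with $(K,M,N,T)=(4,2,2,1)$}
Let $W_k\in\F_q^2$, and fix distinct $\xi_1,\dots,\xi_4\in\F_q$. The first database receives nonzero row vectors $u_1,\dots,u_4$ and returns $\sum_ku_kW_k$ and $\sum_k\xi_ku_kW_k$. The second receives $u_1',\dots,u_4'$ and returns $\sum_ku'_kW_k$.

Suppose that $\theta=1$ and $S=\{3,4\}$. The user picks a uniform basis $(u_1,u_1')$, sets $u_2'=u_2$, and draws $u_2,u_3,u_3',u_4,u_4'$ independently and uniformly. Each database sees four independent uniform nonzero vectors. After the side information is removed, the first database gives $u_1W_1$ and $u_2W_2$, and the second then gives $u_1'W_1$. The rate is $2/3$, with $L=2$ in place of $N^K=16$.

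\subsubsection{Emulating sums of unknown messages}
The next lemma generalizes the two combinations sent by the first database. It uses exterior powers, which are also implicit in the sign assignment of Sun and Jafar's private computation scheme \cite{SJC}.

\begin{lemma}\label{lem:emul}
Let $q\ge K$ be a prime power and $\alpha_1,\dots,\alpha_J$ nonnegative integers. Put $\ell=\sum_i\binom Ji\alpha_i$ and $m=\sum_i\binom{J-1}{i-1}\alpha_i$. There are $E_1,\dots,E_K\in\F_q^{\ell\times m}$ with the following property. For each $J$-subset $R$ of $[K]$ there are an invertible $\ell\times\ell$ matrix $P_R$ and a labeling of the $\ell$ rows by nonempty subsets of $R$ such that:
\begin{itemize}
\item each $i$-subset of $R$ labels $\alpha_i$ rows;
\item for $k\in R$, the matrix $P_RE_k$ vanishes on the rows whose label omits $k$, and its other $m$ rows form an invertible matrix $G_k$.
\end{itemize}
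\end{lemma}
\begin{proof}
Take Vandermonde vectors $v_1,\dots,v_K\in V=\F_q^J$, so that any $J$ of them form a basis. Identify $\F_q^\ell$ with $\bigoplus_i(\Lambda^iV)^{\oplus\alpha_i}$. Let the columns of $E_k$ be a basis of the subspace $\bigoplus_i(v_k\wedge\Lambda^{i-1}V)^{\oplus\alpha_i}$, which has dimension $m$. Given $R$, the products $\bigwedge_{k\in B}v_k$ with $B\subseteq R$ and $|B|=i$ form a basis of $\Lambda^iV$. Those with $k\in B$ span $v_k\wedge\Lambda^{i-1}V$. Let $P_R$ be the change to these bases, and label each coordinate by its set $B$.
\end{proof}

Suppose a database receives $m\times L$ matrices $U_1,\dots,U_K$ and returns $\sum_kE_kU_kW_k$. Let $R=[K]\setminus S$, and let the user send $U_k=G_k^{-1}\widetilde U_k$ for $k\in R$. Then the user can remove $W_S$ and multiply by $P_R$. Each row labeled $B$ becomes a sum, over $k\in B$, of one row of $\widetilde U_k$ times $W_k$. Every row of $\widetilde U_k$ is used once. We say that the user \emph{places} the rows of $\widetilde U_k$ in the rows whose label contains $k$.

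\subsubsection{Arbitrary $(K,M,N,T)$}
{\bf Parameters.} The pattern of sums is of the type used in \cite{SJT,ZX}. Let $N_0=N/d$, $T_0=T/d$, $L=L_0$, and
\[
a_i=d(N_0-T_0)^{i-1}T_0^{J-i}\quad(i\in[J]),\qquad c_i=(N_0-T_0)^{i-1}T_0^{J-1-i}\quad(i\in[J-1]).
\]
Then $a_i=Tc_i$ and $a_i+a_{i+1}=Nc_i$ for $i\in[J-1]$. Choose integers $\alpha_{n,1}$ with sum $a_1$ and $|\alpha_{n,1}-a_1/N|<1$. Set $\alpha_{n,i+1}=c_i-\alpha_{n,i}$. The deviation $\alpha_{n,i}-a_i/N$ only changes sign as $i$ increases. Hence the $\alpha_{n,i}$ are nonnegative integers and $\sum_n\alpha_{n,i}=a_i$.

Database $n$ uses Lemma \ref{lem:emul} with the numbers $\alpha_{n,i}$. For every $n$,
\[
m=\sum_{i=1}^J\binom{J-1}{i-1}\alpha_{n,i}=\sum_{i=1}^{J-1}\binom{J-2}{i-1}c_i=N_0^{J-2}=L/N .
\]

{\bf Scheme description.} Let $I=[K]\setminus(S+\theta)$. For each $k$, draw an independent random invertible $L\times L$ matrix $Z_k$. For $k\in S+\theta$, divide its rows equally among the databases. These blocks are sent directly if $k\in S$, and are placed as above if $k=\theta$.

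Consider a nonempty $B\subseteq I$, with $|B|=i$. Each database has exactly $c_i$ rows labeled $B$ or $B+\theta$. Identify these $Nc_i$ rows with the rows of an $Nc_i\times Tc_i$ Vandermonde matrix $\Gamma_B$. This matrix exists because $Nc_i\le L\le q$. For each $k\in B$, take $Tc_i$ previously unused rows $Z_{k,B}$ of $Z_k$, and place $\Gamma_BZ_{k,B}$ in these $Nc_i$ rows. In total this uses $Tm\le L$ rows of $Z_k$.

{\bf Correctness.} The interference in the rows labeled $B$ or $B+\theta$ is the codeword $\Gamma_B\sum_{k\in B}Z_{k,B}W_k$. The $a_i=Tc_i$ rows labeled $B$ reveal $Tc_i$ of its coordinates, and so reveal all of it. The user subtracts it from the rows labeled $B+\theta$. Together with the rows labeled $\{\theta\}$, this gives $Z_\theta W_\theta$.

{\bf Privacy.} Any $T$ databases hold $Tc_i$ rows of each $\Gamma_B$, and these form an invertible matrix. Thus, for every $k\in[K]$, their stacked matrices $U_k$ equal a fixed invertible matrix times $Tm$ distinct rows of $Z_k$. They therefore see $K$ independent random full-rank $Tm\times L$ matrices, whatever $(\theta,S)$ is.

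When $T=1$, the rows of $\Gamma_B$ can be unit vectors. Arrange them so that each database has all $c_i$ unit vectors, and so do the rows labeled $B$ taken together. Both arguments above still apply, so only $q\ge K$ is needed.

{\bf Rate calculation.} The download is
\[
\sum_{i=1}^J\binom Jia_i=d\,\frac{N_0^J-T_0^J}{N_0-T_0}=\frac{L}{\Psi(T/N,J)} .
\]

\subsection{Converse}
Fix the values of the queries. For $\mathcal N\subseteq[N]$ and $B\subseteq[K]$, define
\[
r_{\mathcal N}(B)=H(A_{\mathcal N}\mid W_{[K]\setminus B}),\qquad r_n(B)=r_{\{n\}}(B).
\]
This quantity depends only on the queries to $\mathcal N$ and is nondecreasing in $B$. Also $r_{\mathcal N}(\emptyset)=0$ and $r_n(B)\le\ell_n$. Following the approach of \cite{ZX,TSC}, we examine when the converse of \cite{CWJ} is tight.

\begin{lemma}\label{lem:tight}
In a capacity-achieving scheme, fix $(\theta,S)$ and a query tuple of positive probability given $(\theta,S)$. Then $r_n([K]\setminus S)=\ell_n$ for all $n$. Moreover, for all $B\subseteq[K]\setminus(S+\theta)$ and $|\cT|=T$,
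\begin{equation}\label{eq:tight}
\sum_{n=1}^Nr_n(B+\theta)=r_{[N]}(B+\theta)=L+r_\cT(B).
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta_i(B)$ be the average of $r_{\mathcal N}(B)$ over $|\mathcal N|=i$. By submodularity of entropy, $\eta_i(B)$ is concave in $i$, and $\eta_0(B)=0$. Hence $N\eta_1\ge\frac NT\eta_T\ge\eta_N$. Since $0<T<N$, equality in the second inequality forces equality in the first. By privacy, $\rho(B)=\frac NT\E\eta_T(B)$ does not depend on $(\theta,S)$.

Correctness gives $r_{[N]}(B+\theta)=L+r_{[N]}(B)$. Therefore
\[
\rho(B+\theta)\ge\E r_{[N]}(B+\theta)=L+\E r_{[N]}(B)\ge L+\tfrac TN\rho(B).
\]
Let $R=[K]\setminus S$. Adding the elements of $R$ one at a time, in any order, gives
\[
D\ge\sum_n\E r_n(R)\ge\rho(R)\ge L/\Psi(T/N,J).
\]
At capacity every step is an equality, and each pair $(B,\theta)$ occurs in some order. The inequalities used hold for each query tuple, so they are equalities for each tuple of positive probability.
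\end{proof}

Let $T\ge2$ and $1\le|B|\le J-1$. By privacy, any possible value of $Q_\cT$ occurs when $\theta\in B$ and $S\cap B=\emptyset$. The first equality in \eqref{eq:tight} then shows that the answers are independent given $W_{[K]\setminus B}$. So $r_\cT(B)=\sum_{n\in\cT}r_n(B)$ always holds.

The same value of $Q_\cT$ also occurs when $B\cap(S+\theta)=\emptyset$. There, \eqref{eq:tight} makes all these $T$-term sums equal, so $r_1(B)=\dots=r_N(B)$. As $T\ge2$, any two queries that can occur together have the same value of $r_n(B)$. Thus \eqref{eq:tight} becomes $Nr_n(B+\theta)=L+Tr_n(B)$ for $|B|\le J-2$, and by induction
\[
r_n(B)=\frac LN\sum_{i=0}^{|B|-1}\Big(\frac{T_0}{N_0}\Big)^i\qquad(|B|\le J-1).
\]
In a linear scheme these numbers are ranks. Hence $L/N$ and $(L/N)(T_0/N_0)^{J-2}$ are integers, so $L_0=NN_0^{J-2}$ divides $L$.

If $T=1$ and the total download is fixed, then $D=L(1+N+\dots+N^{J-1})/N^{J-1}$ is an integer, so $N^{J-1}\mid L$. This completes the proof of Theorem \ref{thm:1}.

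\section{Proof of Theorem \ref{thm:2}}\label{sec:T2}
\subsection{Achievability}
The upper bound in (a) is from \cite{EH}, and those in (b) and (c) follow from Theorem \ref{thm:1}. For (d), let $b=b_+$ and $p=b/N$. Then $2\le b\le N$ and $bp^M\ge1$. Put $L=(N-1)b^{J-1}$. The construction combines Lemma \ref{lem:emul} with modular sums like those of \cite{TSC}.

{\bf Two answer formats.} For a $J$-set $R$ and $u\in\Z_b$, let $C_u=\{y\in\Z_b^R:\sum_ky_k=u\}$. The number of words of $C_u$ with a prescribed support of size $i\ge1$ is
\[
\frac{(b-1)^i+(-1)^i(b-1)}b\quad\text{if }u=0,\qquad\frac{(b-1)^i-(-1)^i}b\quad\text{if }u\ne0 .
\]
Apply Lemma \ref{lem:emul} to these two sequences. The first gives a \emph{short} format with $b^{J-1}-1$ rows. The second gives a \emph{long} format with $b^{J-1}$ rows. Both have $m=(b-1)b^{J-2}$. The row labels are the supports of the nonzero words of $C_0$ in the short format, and of any $C_u$ with $u\ne0$ in the long format.

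A query consists of a set $\cA\subseteq[K]$, a format, and matrices $U_1,\dots,U_K$. The short format is allowed only if $\cA=[K]$. The matrix $U_k$ has $m$ rows if $k\in\cA$, and $b^{J-1}$ rows otherwise. The answer is
\[
\sum_{k\in\cA}E_kU_kW_k+\sum_{k\notin\cA}U_kW_k .
\]
Every database will see the following \emph{reference distribution}. Each $k$ lies in $\cA$ independently with probability $p$. If $\cA=[K]$, the format is short with probability $1/(bp^M)$. Given these choices, the $U_k$ are independent random full-rank matrices.

{\bf Choosing sets and formats.} Let $R=[K]\setminus S$ and $I=R\setminus\{\theta\}$. Form $I'\subseteq I$ by keeping each element independently with probability $p$. Choose distinct databases $n_u$, $u\in\Z_b$, uniformly at random. Set $\cA_n\cap R=I'+\theta$ at these databases, and $\cA_n\cap R=I'$ at the others. Use the short format exactly when $n=n_0$ and $I'=I$.

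Given $\cA_n\cap R=R$, the short format has probability $1/b$, both here and under the reference distribution. So the pair formed by $\cA_n\cap R$ and the format has its reference distribution. Draw $\cA_n\cap S$ from the reference distribution conditioned on this pair.

{\bf Choosing the matrices.} Assign $C_u$ to database $n_u$, and $C_1$ to each other database. After multiplication by $P_R$, the rows at database $n$ can be matched with the words $y$ of its coset so that, for $k\in\cA_n\cap R$, the label contains $k$ exactly when $y_k\ne0$. The zero word is omitted in the short format. The only case to check is $n=n_0$ with $I'\ne I$, where the format is long. In that case, adding $1$ to a coordinate in $I\setminus I'$ maps $C_0$ onto $C_1$ and leaves the coordinates in $\cA_n$ unchanged.

A word in a coset is determined by its restriction to $I$, so we index the rows by $y'\in\Z_b^I$. A message $k\in R\setminus\cA_n$ appears in all rows. We place a matrix $\widetilde U_k$ for it by sending $U_k=P_R^{-1}\widetilde U_k$.

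For each $k\in I$, draw one random full-rank matrix with a row for every $y'$ such that $k\notin I'$ or $y'_k\ne0$. Place it in those rows at all databases. For each $y'$, the message $\theta$ is absent from row $y'$ at exactly one database, namely $n_u$ with $u=\sum_{k\in I}y'_k$. It therefore appears in $(N-1)b^{J-1}=L$ rows altogether. Place there the rows of a random invertible $L\times L$ matrix. For $k\in S$, send random full-rank matrices. All these matrices are drawn independently.

{\bf Privacy, correctness and rate.} Given the sets, formats and databases $n_u$, each database receives independent random full-rank matrices. So its query has the reference distribution.

Row $y'$ carries the same interference at all databases, and one database supplies this interference alone. If that row is the omitted one, then $I'=I$ and $y'=0$, so the interference is zero. The user thus obtains $L$ independent combinations of $W_\theta$. Finally,
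\[
D=Nb^{J-1}-p^{J-1}=b^{J-1}(N-N^{1-J})=L/\Psi(1/N,J).
\]

\subsection{Converse}
We extract from a scheme a random integer-valued set function. Its value at the empty set splits repeatedly into $N$ parts. We then show that some split must have many nonzero parts.

\subsubsection{Reduction to profiles}
Fix $N$ and $M$. Let $|\Omega|=M+j$ with $j\ge1$. A \emph{profile} of \emph{order} $j$ and \emph{mass} $\mu\ge1$ is a finitely supported random function $g:2^\Omega\to\Z$, together with couplings, satisfying the following.
\begin{itemize}
\item[(P1)] $g$ is nonincreasing, $g(\emptyset)=\mu$, and $g(B)=g(\Omega)$ whenever $|B|\ge j$.
\item[(P2)] For each $B$ with $|B|=j-1$ and each $\theta\in\Omega\setminus B$, there is a \emph{coupling}: a random tuple $(g_1,\dots,g_N)$ such that the average of the distributions of the $g_n$ is the distribution of $g$, and
\begin{equation}\label{eq:split}
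g_1(Y)=\dots=g_N(Y)=\sum_{n=1}^Ng_n(Y+\theta)\qquad\text{for all }Y\subseteq B .
\end{equation}
\end{itemize}
By \eqref{eq:split} and monotonicity, $g_1(Y)\le Ng_1(Y)$. Hence
\begin{equation}\label{eq:nonneg}
g(Y)\ge0\qquad\text{for }|Y|\le j-1 .
\end{equation}
The value $g(\Omega)$ may be negative. Let $\mu_j$ be the least mass of a profile of order $j$.

\begin{lemma}\label{lem:reduce}
Every capacity-achieving scheme with $T=1$ has $L\ge\min\{N^{J-1},(N-1)\mu_J\}$.
\end{lemma}
\begin{proof}
Put $\tilde g_n(Y)=L-(N-1)r_n(Y)$, a function of $Q_n$. It is nonincreasing in $Y$. By Lemma \ref{lem:tight} and privacy, it equals $L-(N-1)\ell_n$ whenever $|Y|\ge J$. Given $|B|=J-1$ and $\theta\notin B$, take $S=[K]\setminus(B+\theta)$. Then \eqref{eq:tight} says precisely that the $\tilde g_n$ satisfy \eqref{eq:split}. Every possible query occurs for this $(\theta,S)$. Downward induction on $|Y|$, using \eqref{eq:split}, now shows that every $\tilde g_n(Y)$ is an integer congruent to $L$ modulo $N-1$.

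If $N-1$ does not divide $L$, these integers are nonzero. The argument for \eqref{eq:nonneg} gives $\tilde g_n(Y)\ge1$ for $|Y|=J-1$. Then \eqref{eq:split} gives $\tilde g_n(Y)\ge N^{J-1-|Y|}$ for $|Y|\le J-1$, and so $L\ge N^{J-1}$.

Otherwise, take $n$ uniform in $[N]$ and $g=\tilde g_n/(N-1)$. By privacy, the distribution of $g$ does not depend on $(\theta,S)$. It is a profile of order $J$ and mass $L/(N-1)$.
\end{proof}

Since $\mu_J\ge1$, this proves the converse in (a).

Let $j\ge2$. A \emph{split} is a value of $(g_1(\{\theta\}),\dots,g_N(\{\theta\}))$ that has positive probability in one of the couplings. Its entries are nonnegative and sum to $\mu$. The \emph{width} of a profile is the largest number of positive entries in a split.

\begin{lemma}\label{lem:width}
Let $i\ge2$. If every profile of order $i$ has width at least $b$, then so does every profile of order $j\ge i$, and $\mu_j\ge b\mu_{j-1}$ for all $j\ge i$.
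\end{lemma}
\begin{proof}
Take a profile of order $j\ge2$, an element $k$, and a possible value $a>0$ of $g(\{k\})$. Condition on $g(\{k\})=a$, and put $g'(Y)=g(Y+k)$ for $Y\subseteq\Omega\setminus\{k\}$. This is a profile of order $j-1$ and mass $a$. Indeed, to obtain its coupling for $(B,\theta)$, take the coupling for $(B+k,\theta)$ and condition on the common value $g_n(\{k\})$ being $a$.

Consequently each positive entry of a split is at least $\mu_{j-1}$. If $j\ge3$, the width of $g'$ is at most that of $g$, because $g_n(\{k,\theta\})\le g_n(\{\theta\})$. Both claims follow.
\end{proof}

\subsubsection{Proof of (b)}
Let $M\ge N$, and suppose that a profile of order $2$ has width $1$. Then $g(\{k\})\in\{0,\mu\}$ for every $k$. Use the coupling for $(\{k\},\theta)$, in which $\sum_ng_n(\Omega)=g_1(\{k\})$.

If $g_1(\{k\})=0$, every $g_n(\Omega)$ is at most $0$, and hence equal to $0$. If $g_1(\{k\})=\mu$, then $\sum_ng_n(\Omega)=\sum_ng_n(\{\theta\})$, and monotonicity gives $g_n(\Omega)=g_n(\{\theta\})$. Thus $g(\Omega)\in\{0,\mu\}$, and when $g(\Omega)=0$ at most one $k$ has $g(\{k\})=\mu$.

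By \eqref{eq:split}, $\E g(\{k\})=\mu/N$ and $\E g(\Omega)=\mu/N^2$. The event $g(\Omega)=\mu$ and the $M+2$ events $\{g(\{k\})=\mu,\ g(\Omega)=0\}$ are disjoint. Therefore
\[
\frac1{N^2}+(M+2)\frac{N-1}{N^2}\le1,
\]
which means $M\le N-1$, a contradiction. So every profile of order $2$ has width at least $2$. Lemma \ref{lem:width} gives $\mu_J\ge2^{J-1}$, and Lemma \ref{lem:reduce} gives (b).

\subsubsection{Second-moment estimates}
Fix a profile of order $j\ge2$. Permuting $\Omega$ uniformly at random preserves mass and width, so we assume that the distribution of $g$ is permutation invariant. For $|Y|\le j$, define
\[
w(Y)=N^{|Y|}g(Y)/\mu,\qquad h(Y)=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}w(Y'),\qquad\sigma_{|Y|}=\E h(Y)^2 .
\]
Then $w(B)=\sum_{Y\subseteq B}h(Y)$ and $h(\emptyset)=1$. This is an analogue of Hoeffding's decomposition \cite{Hoeffding}.

Let $|B|=j-1$, $\theta\notin B$ and $Y\subseteq B$. By (P2), given the restriction of $g$ to the subsets of $B$, the conditional mean of $w(Y+\theta)$ is $w(Y)$. So the conditional mean of $h(Y+\theta)$ is zero. Choosing $\theta$ in the symmetric difference of two sets, we get
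\begin{equation}\label{eq:orth}
\E[h(Y)h(Y')]=0\qquad\text{if }Y\ne Y'\text{ and }|Y\cup Y'|\le j .
\end{equation}
For $0\le t\le j-1$, put
\[
\lambda_t=\binom{j-1}t\sigma_t,\qquad
\gamma_t=\frac{\binom{j-1}t}{\binom{M+j}t}=\prod_{i=0}^M\frac{j-t+i}{j+i},\qquad
s=\sum_t\lambda_t .
\]
Note that $s=\E w(B)^2$ for $|B|=j-1$, and that $\gamma_t$ decreases from $\gamma_0=1$. Let $\bar w\ge0$ be the average of $w(B)$ over all $(j-1)$-subsets $B$. Let $f=N^jg(\Omega)/\mu$. By (P1), $f$ equals $w(B)$ for every $j$-subset $B$.

The first estimate shows that small width forces the $\sigma_t$ to be large.

\begin{lemma}\label{lem:growth}
If the width is at most $b$, then $\sigma_t\ge\frac{N-b}b\sigma_{t-1}$ for $1\le t\le j-1$.
\end{lemma}
\begin{proof}
Let $|Y|=t-1$ and $\theta\notin Y$, and put
\[
u=h(Y+\theta)+h(Y)=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}w(Y'+\theta).
\]
Take a coupling for $\theta$ and some $B\supseteq Y$. The corresponding values $u_1,\dots,u_N$ sum to $Nh(Y)$. If $g_n(\{\theta\})=0$, then $u_n=0$ by monotonicity and \eqref{eq:nonneg}. So at most $b$ of the $u_n$ are nonzero, and $\sum_nu_n^2\ge N^2h(Y)^2/b$. Taking expectations and using \eqref{eq:orth} gives $\sigma_t+\sigma_{t-1}=\E u^2\ge(N/b)\sigma_{t-1}$.
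\end{proof}

The second estimate uses the fact that $f$ is the same for all $j$-subsets. This is where the privacy of the side information enters.

\begin{lemma}\label{lem:top}
We have $s\le N\|\bar w\,1_{\{f>0\}}\|^2$. Also $\binom{M+j}t\sigma_t\le N^3s$ for $t\le j/2$.
\end{lemma}
\begin{proof}
For each $(j-1)$-subset $B$ we have $\E[fw(B)]=s$ and $f\le Nw(B)$. Averaging over $B$ gives
\[
s=\E[f\bar w]\le N\E[\bar w^21_{\{f>0\}}].
\]

Next, $\E[fh(Y)]=\sigma_{|Y|}$ for $|Y|\le j$, as one sees by writing $f=w(B)$ for a $j$-set $B\supseteq Y$. For $t\le j/2$, the $h(Y)$ with $|Y|=t$ are orthogonal by \eqref{eq:orth}. Bessel's inequality gives $\binom{M+j}t\sigma_t\le\E f^2$.

In a coupling for $(B,\theta)$, let $a=g_1(B)$. The numbers $a-g_n(\Omega)$ are nonnegative and sum to $(N-1)a$. Hence
\[
\sum_ng_n(\Omega)^2=(2-N)a^2+\sum_n(a-g_n(\Omega))^2\le N^2a^2 .
\]
After normalization this gives $\E f^2\le N^3s$.
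\end{proof}

The third estimate bounds $\bar w$ from above. Write $\bar w=\bar w^\lo+\bar w^\hi$, where $\bar w^\lo$ collects the terms $h(Y)$ with $|Y|<j/2$. Put $\Lambda^\lo=\sum_{t<j/2}\lambda_t$ and $\Lambda^\hi=s-\Lambda^\lo$. The proof applies Bessel's inequality to Frankl's families from extremal set theory (see \cite{AK}).

\begin{lemma}\label{lem:avg}
We have
\[
\|\bar w^\lo-1\|^2=\sum_{1\le t<j/2}\gamma_t\lambda_t,\qquad
\|\bar w^\lo\|^2=\sum_{t<j/2}\gamma_t\lambda_t,\qquad
\|\bar w^\hi\|^2\le\frac{1-2^{-M}}M\,\Lambda^\hi .
\]
\end{lemma}
\begin{proof}
The coefficient of $h(Y)$ in $\bar w$ is $\gamma_{|Y|}$. The two equalities follow from \eqref{eq:orth}.

For $1\le i\le j/2$, fix $\Omega_i\subseteq\Omega$ of size $M+2i$. Let $\mathcal Y_i=\{Y\subseteq\Omega:|Y\cap\Omega_i|\le i\}$, and let $n_i(t)$ be its number of $t$-element members. The union of two members misses at least $M$ points. So the $h(Y)$ with $Y\in\mathcal Y_i$ are orthogonal. Put
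\[
\tau_i=\binom{2i}i\Big/\binom{M+2i}i=\prod_{l=1}^M\frac{i+l}{2i+l}.
\]
This sequence decreases from $\tau_0=1$ and stays above $2^{-M}$. We claim that
\begin{equation}\label{eq:catalan}
\sum_{1\le i\le j/2}(\tau_{i-1}-\tau_i)\,n_i(t)=M\binom{j-1}t\qquad\text{for }j/2\le t\le j-1 .
\end{equation}

Assume this for the moment. By symmetry, $\beta_t=\E[\bar w^\hi h(Y)]$ depends only on $t=|Y|$. Omit any terms with $\sigma_t=0$, for which $\beta_t=0$. Bessel's inequality for $\mathcal Y_i$ gives $\sum_tn_i(t)\beta_t^2/\sigma_t\le\|\bar w^\hi\|^2$. Multiply by $\tau_{i-1}-\tau_i$, sum over $i$, and use \eqref{eq:catalan} to obtain
\[
M\sum_{t\ge j/2}\binom{j-1}t\frac{\beta_t^2}{\sigma_t}\le(1-2^{-M})\|\bar w^\hi\|^2 .
\]
On the other hand, by Cauchy--Schwarz,
\[
\|\bar w^\hi\|^4=\Big(\sum_{t\ge j/2}\binom{j-1}t\beta_t\Big)^2\le\Lambda^\hi\sum_{t\ge j/2}\binom{j-1}t\frac{\beta_t^2}{\sigma_t}.
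\]
Together these give the stated bound.

It remains to prove \eqref{eq:catalan}. For $i\ge0$, let
\[
\Phi_i(x)=\sum_{a=0}^i\binom{M+2i}a(1-x)^ax^{2i-a},\qquad z=x(1-x).
\]
Then $x^M\Phi_i(x)$ is the probability of at most $i$ successes in $M+2i$ trials with success probability $1-x$. Adding two trials gives
\[
\Phi_{i+1}-\Phi_i=\binom{M+2i}iz^i\Big(\frac{M+i}{i+1}z-(1-x)^2\Big).
\]
As $x^i$ divides $\Phi_i$, we may sum by parts in formal power series in $x$. We use $\sum_i\binom{2i}iz^i=1/(1-2x)$ and the Catalan series $\sum_i\binom{2i}iz^{i+1}/(i+1)=x$. This yields
\[
\sum_{i\ge1}(\tau_{i-1}-\tau_i)\Phi_i=1+\sum_{i\ge0}\tau_i(\Phi_{i+1}-\Phi_i)
=1+\frac{z-(1-x)^2}{1-2x}+(M-1)x=Mx .
\]
So the partial sum over $i\le j/2$ equals $Mx$ modulo $x^{\lfloor j/2\rfloor+1}$. For these $i$,
\[
\Phi_i=\sum_tn_i(t)(1-x)^tx^{j-t},\qquad\text{while}\qquad Mx=\sum_tM\binom{j-1}t(1-x)^tx^{j-t}.
\]
The polynomial $(1-x)^tx^{j-t}$ has lowest-order term $x^{j-t}$. Hence the coefficients agree whenever $j-t\le\lfloor j/2\rfloor$, which is \eqref{eq:catalan}.
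\end{proof}

\subsubsection{Proof of (c)}
By (b) we may assume $N\ge3$. Let $\nu=\lceil\log_2 2N\rceil$, so that $M\ge8N\nu$. First consider a profile of order $j$ with $2\le j\le2\nu$. Lemma \ref{lem:avg} and Cauchy--Schwarz give
\begin{equation}\label{eq:small}
\|\bar w-1\|\le\sqrt{\gamma_1\Lambda^\lo}+\sqrt{\Lambda^\hi/M}\le\sqrt{(\gamma_1+1/M)s}\le\sqrt{js/M}\le\tfrac12\sqrt{s/N}.
\end{equation}
Lemma \ref{lem:top} gives $\sqrt{s/N}\le\|\bar w\|\le1+\frac12\sqrt{s/N}$. Hence $s\le4N$.

Suppose that $\mu<N^{j-1}/2$. The event $f>0$ has positive probability, since $\E f=1$. On this event every $g(B)$ is a positive integer. So $\bar w>2$ there, and thus $\bar w<2(\bar w-1)$. Lemma \ref{lem:top} then gives $\sqrt{s/N}<2\|\bar w-1\|$, contrary to \eqref{eq:small}. Therefore
\begin{equation}\label{eq:half}
\mu_j\ge N^{j-1}/2\qquad(2\le j\le2\nu).
\end{equation}

Now suppose that a profile of order $2\nu$ has width at most $N-1$. Lemma \ref{lem:growth} gives $\sigma_\nu\ge N^{-\nu}$. By Lemma \ref{lem:top} and the inequality $\nu^\nu/\nu!\ge2^{\nu-1}$,
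\[
4N^4\ge N^3s\ge\binom{M+2\nu}\nu N^{-\nu}\ge\frac{(8\nu)^\nu}{\nu!}\ge\frac{16^\nu}2\ge8N^4,
\]
which is impossible. So every profile of order $2\nu$ has width $N$. Lemma \ref{lem:width} extends \eqref{eq:half} to all $j\ge2$. As $N\ge3$, we get $(N-1)\mu_J\ge N^{J-1}$, and Lemma \ref{lem:reduce} gives (c).

\subsubsection{Proof of (d)}
Let $M\ge N$ and $1\le b<N$. Suppose that there are profiles of width at most $b$ and arbitrarily large order $j$. We show that $b\ge b_-$.

Put $p=b/N$, and let $X$ be binomial with $j-1$ trials and success probability $1-p$. By Lemma \ref{lem:growth}, the ratio $\lambda_t/\Pr(X=t)$ is nondecreasing in $t$. Since $\gamma_t$ is decreasing, it follows that
\begin{equation}\label{eq:mlr}
\frac{\Lambda^\lo}s\le\Pr(X<j/2),\qquad\frac1{\Lambda^\lo}\sum_{t<j/2}\gamma_t\lambda_t\le\E[\gamma_X\mid X<j/2].
\end{equation}
Lemmas \ref{lem:top} and \ref{lem:avg} give
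\begin{equation}\label{eq:main}
\sqrt{\frac sN}\le\Big(\sum_{t<j/2}\gamma_t\lambda_t\Big)^{1/2}+\Big(\frac{1-2^{-M}}M\Lambda^\hi\Big)^{1/2}.
\end{equation}

If $p<1/2$, then $\Pr(X<j/2)\to0$ as $j\to\infty$. Dividing \eqref{eq:main} by $\sqrt s$ and using \eqref{eq:mlr}, we obtain $1/N\le(1-2^{-M})/M$. This contradicts $M\ge N$. Hence $p\ge1/2$, and so $\Pr(X<j/2)\ge1/2$.

Apply Cauchy--Schwarz to \eqref{eq:main}, using \eqref{eq:mlr} and $\Lambda^\lo+\Lambda^\hi=s$. This gives
\[
\frac1N\le\E[\gamma_X\mid X<j/2]+\frac1M .
\]
As $j\to\infty$, $X/j\to1-p$ in probability. The product formula for $\gamma_t$ shows that the conditional expectation tends to $p^{M+1}$. Thus $p^{M+1}\ge1/N-1/M$, and $b\ge b_-$.

Since $b_-\le N$, all profiles of sufficiently large order therefore have width at least $b_-$. By Lemma \ref{lem:width}, there is $j_0=j_0(N,M)$ with $\mu_j\ge b_-^{\,j-j_0}$ for all $j$. Lemma \ref{lem:reduce} now gives (d), and the proof of Theorem \ref{thm:2} is complete.

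\section{Conclusion}\label{sec:conclusion}
The capacity of TPIR-PSI can be achieved with the message size of a fixed-download scheme for the $K-M$ unknown messages alone. Without collusion, the reduction to $N-1$ symbols is possible exactly when $M<N$. Beyond that point, hiding the side information has no cost in rate but an exponential cost in message size.

The characterization is not complete. For $T=1$, $N\ge3$, $K-M\ge3$ and $N\le M<8N\lceil\log_2 2N\rceil$, we have bounds on $L^*$ rather than its exact value. In particular, we do not know whether its growth rate is always $\lceil N^{M/(M+1)}\rceil$. Removing the term $1/M$ from the definition of $b_-$ would prove this. For $T\ge2$, the converse given here covers linear schemes only. Finally, all our lower bounds concern schemes that meet the capacity exactly, and the tradeoff between message size and a small loss in rate is left open.

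\end{document}
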